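\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\End}{End}
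\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Splitting submanifolds in orthogonal and symplectic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every codimension, the compact submanifolds with splitting tangent sequence in orthogonal and symplectic Grassmannians, provided that no factor of the submanifold is Hermitian symmetric or a variety of point-line flags. They are the graphs of arbitrary holomorphic maps over the equivariant embeddings in an explicit list. For Hermitian symmetric submanifolds we show that no list of this kind exists. Orthogonal Grassmannians contain families of arbitrarily large dimension of pairwise non-congruent totally geodesic spinor varieties, which have finite stabilizers and are maximal among proper splitting submanifolds. The classification comes from regarding a splitting as a representation, and the examples come from K\"ahler reduction.
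\end{abstract}

\maketitle

\section{Introduction}

A compact connected complex submanifold $S$ of a complex manifold $M$ is called a \textbf{splitting submanifold} if the sequence
\[0\longrightarrow T(S)\longrightarrow T(M)|_S\longrightarrow N_{S|M}\longrightarrow 0\]
splits holomorphically. There are two evident sources of examples. A complex submanifold which is totally geodesic for a K\"ahler metric is splitting, and so is the graph in $S\times M'$ of any holomorphic map $S\to M'$.

Van de Ven \cite{VdV} proved that the splitting submanifolds of $\PP^n$ are the linear subspaces. For other rational homogeneous spaces the main results are the following; quotients of bounded symmetric domains are studied in \cite{MN}.

\begin{theorem}[Jahnke, {\cite[Theorem 4.7]{Ja}}]
In a smooth quadric, the splitting submanifolds of dimension at least two are the linear subspaces and the smooth linear sections.
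\end{theorem}

\begin{theorem}[Ding, \cite{Di}]\label{ding}
A splitting submanifold of an irreducible compact Hermitian symmetric space is itself Hermitian symmetric as a complex manifold.
\end{theorem}

\begin{theorem}[Floris--H\"oring, \cite{FH1}]\label{fh}
A splitting submanifold of a rational homogeneous space is rational homogeneous.
\end{theorem}

The last statement had been proved by Ding \cite{Di} for ambient spaces of Picard number one and depth at most two. It leaves two questions, posed in \cite[Problem 1.1]{FH1}: which manifolds $S$ occur in a given $M$, and how are they embedded? In \cite{FH2} Floris and H\"oring settle the case of divisors. They suggest that a classification up to projective equivalence may exist in general, while pointing out the abundance of graphs in high codimension.

In this article we take up both questions for the spaces of Picard number one of classical type. Those not covered by Theorem \ref{ding} are orthogonal or symplectic Grassmannians. The answer depends on whether $S$ is symmetric. We prove that the non-symmetric factors of $S$, with one possible exceptional series, are rigid: they come from a short list of representations, and graphs account for all the remaining freedom. For symmetric $S$ we construct examples with arbitrarily many moduli which are neither homogeneous nor graphs, although they are totally geodesic.

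Our starting point is Ding's map $\pi$, which restricts a global vector field of $M$ to $S$ and projects it to $T(S)$. When $M$ is a Grassmannian of isotropic subspaces of $V$, the transpose of $\pi$ is a linear map $s:H^0(S,T(S))\to\End(V)$. It need not preserve brackets. However, it satisfies a cubic relation, and we study all linear maps satisfying this relation as a category of modules. A vanishing theorem for vector fields on $S$ shows that each module is a direct sum of two parts. One part is a representation of a current algebra. The other part contributes nothing to the Liouville form of $T^*(S)$, so it cannot be all of $V$. The idea of testing a splitting against the Liouville (or contact) form is taken from \cite{FH1}.

For the examples, we write an orthogonal Grassmannian as a K\"ahler quotient of a spinor variety and find totally geodesic submanifolds in the zero set of the moment map. Non-homogeneous totally geodesic submanifolds, and continuous families of non-congruent ones, are known in some other homogeneous spaces, such as the Hopf--Berger spheres \cite{OR}.

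\section{Statement of main results}\label{main}

Let $V$ be a complex vector space with a nondegenerate symmetric or skew-symmetric form. We write $\IG(k,V)$ for a connected component of the variety of isotropic $k$-planes in $V$, and $\Fl(a,b;N)$ for the variety of flags $F_a\subset F_b\subset\C^N$, where $0<a<b<N$.

\begin{definition}
An irreducible rational homogeneous space is \textbf{admissible} if it is biholomorphic neither to a Hermitian symmetric space nor to a point-line flag variety $\Fl(1,2;N)$.
\end{definition}

In particular every non-symmetric space of Picard number one is admissible. Write an admissible space as $S=H/Q$, where $H$ is the universal cover of $\Aut^0(S)$, and let $\fn_x$ be the nilradical of the isotropy algebra at $x\in S$. Consider the following irreducible $H$-modules.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\textsc{Table 1}\\[3pt]
\begin{tabular}{|l|l|}
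\hline
Admissible space $S$ & Modules\\ \hline
$\Fl(a,b;N)$ & $\C^N$ and its dual\\
$\Fl(1,N-1;N)$ & also $\ext^j\C^N$, $1<j<N-1$\\
$\IG(j,W)$ & $W$\\
$\IG(2,W)$, $W$ orthogonal & also the spin or half-spin modules\\
adjoint variety of $G_2$, $F_4$, $E_6$, $E_7$ & those of dimension $7$, $26$, $27$, $56$ respectively\\ \hline
\end{tabular}
\end{center}

\smallskip
Let $V_1\neq0$ be a direct sum of such modules, with an invariant nondegenerate symmetric or skew-symmetric form. We call
\[F_1:S\longrightarrow\IG(k_1,V_1),\qquad F_1(x)=\{v\in V_1:\fn_xv=0\},\]
a \textbf{standard embedding}.

\begin{theorem}\label{A}
Let $S\subset\IG(k,V)$ be a splitting submanifold. Write $S=S_1\times\dots\times S_p\times S_0$, where $S_1,\dots,S_p$ are the admissible irreducible factors. Then there are an orthogonal decomposition $V=V_1\oplus\dots\oplus V_p\oplus V_0$, standard embeddings $F_i:S_i\to\IG(k_i,V_i)$ for $1\le i\le p$, and a holomorphic map $F_0:S\to\IG(k_0,V_0)$, such that the inclusion of $S$ is
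\begin{equation}\label{form}
x\longmapsto F_1(x_1)\oplus\dots\oplus F_p(x_p)\oplus F_0(x).
\end{equation}
Conversely, if $S_0$ is a point, then \eqref{form} embeds $S$ as a splitting submanifold for every choice of these data.
\end{theorem}

The theorem also decides which admissible spaces occur in a given ambient space.

\begin{corollary}
An admissible space is biholomorphic to a splitting submanifold of $\IG(k,V)$ if and only if it appears in Table 1 and has a standard embedding into some $\IG(k_1,V_1)$, where the forms on $V_1$ and $V$ have the same symmetry and
\[k_1\le k,\qquad \dim V_1-2k_1\le\dim V-2k.\]
\end{corollary}

For symmetric $S$ the situation is quite different. The spinor varieties $\IG(r,\C^{2r})$ of an orthogonal form are Hermitian symmetric; for $r=3,4$ they are $\PP^3$ and the six-dimensional quadric.

\begin{theorem}\label{B}
Let $r\ge3$ and $n\ge4r$. Give the orthogonal Grassmannian
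\[M=\IG\big((r-1)n-1,\ \C^{(2r-1)n-2r-1}\big)\]
its homogeneous K\"ahler--Einstein metric. Then $M$ contains a family, of real dimension at least $(2r-2)(n-2r+1)-r(2r-1)$, of totally geodesic complex submanifolds $S$ biholomorphic to the spinor variety $\IG(r,\C^{2r})$, such that:
\begin{enumerate}
\item the normal bundle of $S$ has only scalar endomorphisms, and no splitting submanifold of $M$ lies strictly between $S$ and $M$;
\item the stabilizer of $S$ in $\Aut(M)$ is finite;
\item no two members of the family are congruent under $\Aut(M)$.
\end{enumerate}
\end{theorem}

For example, $\IG(2n-1,\C^{5n-7})$ contains such copies of $\PP^3$ depending on $4n-35$ parameters. By (1) and (2), they cannot be reached by any chain of splitting inclusions each of which is equivariant or a graph.

\begin{remark}
We do not classify the maps $F_0$ which occur when $S_0$ is not a point, and we do not treat ambient spaces of exceptional type. The point-line flag varieties are excluded because the proof of Proposition \ref{key} does not apply to them.
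\end{remark}

\section{Preliminaries}

\subsection{Rational homogeneous spaces}

Let $S=H/Q$ be admissible, so that $\fh=\mathrm{Lie}(H)=H^0(S,T(S))$ is simple. Let $\fq_x$ be the algebra of vector fields vanishing at $x$. For the Killing form $(\ ,\ )$ we have $\fn_x=\fq_x^\perp\cong T_x^*(S)$.

Fix a maximal torus and a Borel subgroup $B\subset Q$ containing it. Let $E$ be the element of the Cartan subalgebra with $\alpha(E)=1$ on the marked simple roots and $\alpha(E)=0$ on the others. Its eigenspaces give a gradation $\fh=\bigoplus_{j=-d}^d\fh_j$, with $\fq_o=\fh_{\ge0}$ and $\fn_o=\fh_{>0}$ at the base point $o$. The depth is $d=\theta(E)$, where $\theta$ is the highest root, and $d\ge2$ because $S$ is not symmetric. The space $\fh_1$ generates $\fn_o$, and $\fh_0$ acts faithfully on it.

Let $w_0$ be the longest element of the Weyl group. Then $E'=-w_0E$ defines a second gradation $\fh=\bigoplus\fh'_j$ of depth $d$. At the point $o'=w_0o$ we have $\fq_{o'}=\fh'_{\le0}$ and $\fn_{o'}=\fh'_{<0}$.

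We call the eigenspaces of $E$ in an irreducible $H$-module its \textbf{levels}. Each level is mapped onto the next by $\fh_1$, and the top level is the kernel of $\fn_o$. Table 1 lists the irreducible modules with exactly three levels (Appendix \ref{levels}). Observe that, for a given $S$, distinct modules in the table have distinct central characters.

\subsection{The kernel of the bracket}

Put $X=\ker(\ext^2\fh\to\fh)$. Since $\fh\ne\mathfrak{sl}_2$, the module $X$ is the direct sum of the irreducible modules with highest weight vectors $e_\theta\wedge e_{\theta-\alpha}$, where $\alpha$ runs over the simple roots not orthogonal to $\theta$ \cite{Ko2}. In type $A$ there are two such roots. Otherwise there is one, and its coefficient in $\theta$ is $2$.

\begin{theorem}[Garland--Lepowsky \cite{GL}; see also \cite{La}]\label{gl}
For a simple Lie algebra $\fh\ne\mathfrak{sl}_2$, the Lie algebra $\fh\otimes t\C[t]$ is the quotient of the free Lie algebra on the vector space $\fh\otimes t$ by the ideal generated by the space $X$ of quadratic relations.
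\end{theorem}

This is their computation of $H_2(\fh\otimes t\C[t])$, which is concentrated in degree two.

\subsection{Isotropic Grassmannians and standard embeddings}\label{converse}

Let $\fg$ be $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$, and let $\fp_F\subset\fg$ be the stabilizer of $F\in\IG(k,V)$. The tangent space at $F$ is $\fg/\fp_F$. For the trace form,
\begin{equation}\label{nil}
\fp_F^\perp=\{Z\in\fg: ZV\subset F^\perp,\ ZF^\perp\subset F,\ ZF=0\}.
\end{equation}

We can already prove the converse part of Theorem \ref{A}. For a standard embedding we have $F_1(x)=\fn_x^2V_1$ and $F_1(x)^\perp=\fn_xV_1$, so $F_1(x)$ is indeed isotropic. Let $F$ be the map \eqref{form}, with $S_0$ a point, and regard $\bigoplus_i H^0(S_i,T(S_i))$ as a subalgebra of $\fg$. By \eqref{nil} we have $\fn_x\subset\fp_{F(x)}^\perp$, whatever $F_0$ is. So the orthogonal projection of $\fg$ onto this subalgebra maps $\fp_{F(x)}$ into $\fq_x$, and induces a bundle map $F^*T(\IG(k,V))\to T(S)$. The projection kills the endomorphisms supported on $V_0$, hence this bundle map is a left inverse of $dF$. In particular each $F_i$ is an equivariant immersion. It is injective because parabolic subgroups are connected. Thus $F$ is a splitting embedding.

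\section{A vanishing theorem for vector fields}

Let $S$ be admissible, and let $\cT$ be one of the $H$-modules $\fh$ and $X$. For $y\in S$ put $\cT_y=\fn_y$ in the first case and $\cT_y=X\cap\ext^2\fn_y$ in the second.

\begin{proposition}\label{key}
Let $\mu:\cT\to\fh$ be a linear map such that $\mu(\cT_y)\subset\fq_y$ for every $y\in S$. If the vector fields in the image of $\mu$ have a common zero, then $\mu=0$.

Equivalently, a bilinear form on $\fh\times\cT$ is zero if it vanishes on $\fn_y\times\cT_y$ for all $y$ and on $\fn_x\times\cT$ for one $x$.
\end{proposition}

\begin{proof}
We may take the common zero to be $o$. The maps satisfying the hypotheses then form a $B$-submodule of $\Hom(\cT,\fh)$. Suppose it is nonzero, and let $\mu$ be a $B$-eigenvector in it. Then $\mu$ commutes with all positive root vectors, and its weight $\kappa$ is dominant. There are three cases.

\medskip\noindent
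\textbf{Case 1: $\cT=\fh$; or $\cT=X$, $\fh$ is not of type $A$, and $E\ne\theta^\vee$.}
Here $\cT$ is irreducible with lowest weight $-\nu$, where $\nu=\theta$ or $\nu=2\theta-\alpha$. Let $\tau$ be a lowest weight vector. It generates $\cT$ under the positive root vectors, so $A=\mu(\tau)\ne0$.

We claim that $\tau$ and $\fh'_1\cdot\tau$ lie in $\cT_{o'}$. For $\cT=\fh$ this follows from $d\ge2$. For $\cT=X$ we have $d\ge2+\alpha(E')$, since $d=2$ and $\alpha(E')=1$ would force $E'=\theta^\vee=E$. So $\fh'_1\cdot\tau$ has $E'$-degree $-2d+\alpha(E')+1\le-d-1$. Any element of $\ext^2\fh$ of degree at most $-d-1$ lies in $\ext^2\fh'_{<0}$, which proves the claim.

Consequently $A$ and $[\fh'_1,A]$ lie in $\fh'_{\le0}$. Since $A$ is a weight vector and $\fh'_0$ acts faithfully on $\fh'_1$, we get $A\in\fh'_{<0}$. We also know that $A\in\fh_{\ge0}$. So the weight of $A$ is $-\beta$ for a positive root $\beta$ with
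\begin{equation}\label{beta}
\beta(E)=0,\qquad\beta(E')>0,\qquad\langle\nu,\beta^\vee\rangle\ge2.
\end{equation}
The last inequality holds because $\kappa=\nu-\beta$ is dominant. If $E=E'$ this is already absurd. The few remaining cases are excluded in Appendix \ref{roots}.

\medskip\noindent
\textbf{Case 2: $\cT=X$ and $E=\theta^\vee$.}
This is the contact gradation, and $E'=E$. As $S$ is admissible, $\fh$ is not of type $C$ or $A_2$. Hence $\dim\fh_1\ge4$ and the marked roots are long. Write $\fh_2=\C e$, $\fh_{-2}=\C f$, and $[\xi,\eta]=\omega(\xi,\eta)e$ for $\xi,\eta\in\fh_1$; the form $\omega$ is symplectic. Put
\[\tau_\xi=f\wedge[f,\xi]\in\cT_{o'},\qquad\varphi(\xi)=\mu(\tau_\xi)\in\fq_o\cap\fq_{o'}=\fh_0.\]
The lowest weight vectors of $X$ are among the $\tau_\xi$, so it suffices to show that $\varphi=0$.

The Jacobi identity gives
\[\eta\cdot\tau_\xi-\xi\cdot\tau_\eta=2[f,\xi]\wedge[f,\eta]+f\wedge[[\xi,\eta],f].\]
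If $\omega(\xi,\eta)=0$, this element lies in $\cT_{o'}$, so its image $[\eta,\varphi(\xi)]-[\xi,\varphi(\eta)]$ lies in $\fh_1\cap\fh_{\le0}=0$. A bilinear form which vanishes whenever $\omega$ does is a multiple of $\omega$. Hence there is $z\in\fh_1$ such that
\[[\xi,\varphi(\eta)]-[\eta,\varphi(\xi)]=\omega(\xi,\eta)z\qquad\text{for all }\xi,\eta\in\fh_1.\]
Extend $\varphi$ to a cochain $\fn_o\to\fh$ of degree $-1$ by $\varphi(e)=z$. Its coboundary $\partial\varphi$ vanishes on $\ext^2\fh_1$. On $\ext^3\fh_1$ the identity $\partial\partial\varphi=0$ then reads $\omega\wedge\partial\varphi(e,\cdot)=0$. Since $\dim\fh_1\ge4$, we conclude that $\partial\varphi=0$.

By Kostant's theorem \cite{Ko1}, the highest weights of the $\fh_0$-module $H^1(\fn_o,\fh)$ are $\theta-(\langle\theta,\alpha^\vee\rangle+1)\alpha=\theta-2\alpha$, with $\alpha$ marked. So this group is concentrated in degree $0$, and $\varphi(\xi)=[\xi,z']$ for some $z'\in\fh_{-1}$.

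Let $\xi\in\fh_1$ be conjugate to a long root vector. Then $(\ad\xi)^2A=\gamma\,(\xi,A)\xi$ for all $A\in\fh$, with a constant $\gamma\ne0$. In particular $\xi\cdot\tau_\xi=-f\wedge(\ad\xi)^2f=0$. Applying $\mu$ gives $(\ad\xi)^2z'=0$, that is, $(\xi,z')=0$. Such $\xi$ span $\fh_1$, so $z'=0$ and $\varphi=0$.

\medskip\noindent
\textbf{Case 3: $\cT=X$ and $\fh=\mathfrak{sl}_N$.}
The hypotheses on $\mu$ persist when $Q$ is enlarged. Keeping only the first and last members of the flags, we may assume that $S=\Fl(a,b;N)$; this space is again admissible. By Case 2 and duality we may assume $3\le b\le N-2$.

Choose a basis $u_1,\dots,u_N$ with matrix units $e_{ij}$. Put $\tau=e_{13}\wedge e_{24}\in X$ and $A=\mu(\tau)$. Let $P=\langle u_1,u_2\rangle$ and $K=\langle u_i:i\ne3,4\rangle$. Then $A$ preserves every flag whose nilradical contains $e_{13}$ and $e_{24}$. These include the flags with
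\begin{enumerate}
\item[(i)] $P\subset F_b\subset K$, and $F_a\subset F_b$ arbitrary;
\item[(ii)] $P\subset F_b\subset K+\C u_3$, and $u_1\in F_a\subset F_b\cap K$.
\end{enumerate}
By (i), $A$ is scalar on $K$. Subtract this scalar. By (ii), $A$ induces a scalar on $(K+\C u_3)/P$, which is zero since $K\ne P$. So $Au_3\in P$, and symmetrically $Au_4\in P$. Thus $A$ kills $K$ and has image in $P$.

Now let $(F_a,F_b)$ be the flag $o$, which $A$ preserves. For a general basis we have $P\cap F_b=0$ and $K+F_b=\C^N$, so $A=0$. Hence $\mu$ kills a general conjugate of $\tau$, and therefore the submodule generated by $\tau$. This submodule contains $e_{43}\cdot\tau=-e_{13}\wedge e_{23}$ and $e_{12}\cdot\tau=e_{13}\wedge e_{14}$, which generate the two components of $X$. So $\mu=0$.
\end{proof}

\section{Rigidity of the non-symmetric factors}

\subsection{Modules and their Liouville forms}

We keep an admissible space $S=H/Q$.

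\begin{definition}
An \textbf{$S$-module} is a finite-dimensional vector space $V$ with a linear map $s:\fh\to\End(V)$ such that
\[s(\xi_1)s(\xi_2)s(\xi_3)=0\qquad\text{for all }x\in S\text{ and }\xi_1,\xi_2,\xi_3\in\fn_x.\]
\end{definition}

No compatibility with the bracket is required. Invariant subspaces, quotients and duals $(V^*,-s^t)$ of $S$-modules are $S$-modules. Below, a product of linear spaces means the span of the products. Put
\[J=\sum_{x\in S}s(\fn_x)^2\subset\End(V),\qquad V^\circ=\{v\in V:Jv=0\}.\]

If $(W,\rho)$ is a representation from Table 1 and $c\in\C^*$, then $(W,c\rho)$ is a simple $S$-module. We call these simple modules \textbf{regular}, and all other simple modules \textbf{degenerate}. Both classes are closed under duality. In a regular module, $W^\circ$ and $JW$ are $H$-stable and $J\neq0$. Hence
\begin{equation}\label{reg}
W^\circ=0,\qquad Js(\fh)JW=W.
\end{equation}

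Given an $S$-module $V$, choose an algebraic family of flags $F_\bullet(x)$ in $V$, over a dense Zariski open subset of $S$, such that $s(\fn_x)F_j(x)\subset F_{j-1}(x)$. For example, one can take $F_j(x)=\ker s(\fn_x)^j$. Locally write $F_\bullet(x)=g(x)F_\bullet(x_0)$ with $g(x)\in GL(V)$ holomorphic. At a general point $x$ define the \textbf{Liouville form}
\[\lambda_V(\xi,u)=\tr\big(s(\xi)\,(\partial_ug)g^{-1}\big),\qquad\xi\in\fn_x,\ u\in T_x(S).\]

\begin{lemma}\label{liouville}
The form $\lambda_V$ depends only on the isomorphism class of $V$. It is additive in short exact sequences, and it changes sign when $s$ is replaced by $-s$.
\end{lemma}

\begin{proof}
Another choice of $g$ changes $(\partial_ug)g^{-1}$ by an endomorphism preserving $F_\bullet(x)$, and this does not affect the trace. Two families of flags have constant relative position on a dense open set. Pairs of flags in a given relative position form one $GL(V)$-orbit, so locally the same $g$ serves for both families. This proves the first assertion, and the last one follows.

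For a submodule $V'$, choose the flags by concatenating flags for $V'$ and for $V/V'$. Then $g$ and $s(\xi)$ preserve $V'$, and the trace is the sum of the traces on $V'$ and $V/V'$.
\end{proof}

\begin{lemma}\label{parity}
Let $V$ be an $S$-module, and define $s_2:\ext^2\fh\to\End(V)$ by $s_2(A\wedge A')=[s(A),s(A')]$.
\begin{enumerate}
\item $s(\fh)s_2(X)V\subset V^\circ$ and $s(\fh)^2V^\circ\subset V^\circ$.
\item $V^\circ+s(\fh)V^\circ$ is a submodule whose composition factors are all degenerate.
\item If $V$ is simple and $V^\circ\ne0$, then $\lambda_V=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $x\in S$, $\xi,\eta\in\fn_x$ and $\ell\in V^*$. For $v\in V$ and $v^\circ\in V^\circ$, the bilinear forms
\[(A,\tau)\mapsto\ell\big(s(\xi)s(\eta)s(A)s_2(\tau)v\big),\qquad(A,A')\mapsto\ell\big(s(\xi)s(\eta)s(A)s(A')v^\circ\big)\]
on $\fh\times X$ and $\fh\times\fh$ satisfy the hypotheses of Proposition \ref{key}. So they vanish.

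(2) By (1) this space is a submodule. We have $JV^\circ=0$ and $s(\fh)Js(\fh)V^\circ\subset s(\fh)^4V^\circ\subset V^\circ$. Hence the submodule is killed by $Js(\fh)J$, and \eqref{reg} applies.

(3) We have $V=V^\circ+s(\fh)V^\circ$. By (1), the intersection of the two summands is also a submodule. If it is zero, then $s(\fh)$ interchanges two complementary subspaces. So $(V,s)\cong(V,-s)$ and $\lambda_V=0$.

Otherwise $V=V^\circ=s(\fh)V$. Then $J=0$, and Proposition \ref{key} applies to $(A,A')\mapsto\ell(s(\xi)s(A)s(A')v)$ for $\xi\in\fn_x$. Since the $\fn_x$ span $\fh$, it gives $s(\fh)^3=0$. This contradicts $V=s(\fh)V$.
\end{proof}

\subsection{Recovering the group action}

\begin{proposition}\label{action}
Let $V$ be an $S$-module with $V^\circ=0$. Then all composition factors of $V$ are regular. Moreover, there is a representation $\rho$ of $\fh$ on $V$, a direct sum of modules from Table 1, such that $\rho(\fh)$ lies in the Lie algebra generated by $s(\fh)$ and
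\begin{equation}\label{top}
s(\fn_x)^2V=\ker s(\fn_x)=\ker\rho(\fn_x)\qquad\text{for all }x\in S.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} No nonzero vector is killed by $s(\fh)$, since it would lie in $V^\circ$. So $s_2(X)=0$ by Lemma \ref{parity}(1). By Theorem \ref{gl}, the map $A\otimes t\mapsto s(A)$ extends to a representation of $\fh\otimes t\C[t]$.

The kernel has finite codimension, so it contains a nonzero element $A\otimes\chi(t)$. Taking brackets, it contains $\fh\otimes t^j\chi\,\C[t]$ for large $j$. The representation therefore factors through
\[\fL_0\times\fL_1,\qquad\fL_0=\fh\otimes t\C[t]/(t^l),\qquad\fL_1=\fh\otimes\C[t]/(\chi_1),\]
for some $l$ and some polynomial $\chi_1$ with $\chi_1(0)\neq0$. Write $s=s_0+s_1$ accordingly, and let $\rho$ be the action of $\fh\otimes1\subset\fL_1$.

\textbf{Step 2.} Let $W$ be a composition factor. The solvable radical of $\fL_0\times\fL_1$ acts on $W$ by scalars. These are zero, because $s(\fh)$ is spanned by nilpotent operators and so all traces vanish. Thus $W$ is a tensor product, possibly empty, of nontrivial irreducible $\fh$-modules $(W_i,\rho_i)$, on which $A\otimes t^j$ acts as $\sum_i c_i^j\rho_i(A)$ with $c_i\ne0$.

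Choose $\xi,\eta\in\fh_1$ with $e=[\xi,\eta]\ne0$. The element $e\otimes t^2$ acts as $[s(\xi),s(\eta)]$, whose square is zero. If there were two or more tensor factors, this square would have the nonzero component $2c_1^2c_2^2\rho_1(e)\rho_2(e)$ for the separate gradings of the factors. So either $W$ is trivial, or there is one factor. In the latter case $\rho_1(\fn_o)^3=0\neq\rho_1(\fn_o)^2$, so $W$ has three levels and is regular.

\textbf{Step 3.} We show that $s_0=0$. The vectors killed by $\fL_1$ form a submodule with trivial composition factors, which is zero by the first sentence of Step 1. For $\xi'\in\fh_1$, take the component of degree two, with respect to $\ad\rho(E)$, of the identity $[s(\xi),s(\eta)]s(\xi')=0$. It is
\[[s_1(\xi),s_1(\eta)]\,s_0(\xi')=0.\]
So the $\fL_1$-module $s_0(\xi')V$ is killed by $e\otimes t^2$. This element generates $\fL_1$ as an ideal, hence $s_0(\xi')=0$. The same argument applies to every conjugate of $\fh_1$, and these span $\fh$.

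\textbf{Step 4.} Now $s=s_1$ is equivariant with respect to $\rho$. If $v$ is $\rho$-invariant, then $A\mapsto s(A)v$ is an equivariant map $\fh\to V$. It vanishes by Step 2, because $\fh$ has at least five levels. So $v=0$, and all composition factors are regular.

The operators $s(A)$ commute with the centre of $H$, so they preserve the isotypic components of $\rho$. On each component $s(\fn_o)$ raises the level. Hence $\ker\rho(\fn_o)\subset\ker s(\fn_o)$. Also $s(\fn_o)^2V\subset\ker s(\fn_o)$. Since \eqref{top} holds in every composition factor,
\[\dim\ker s(\fn_o)\le\dim\ker\rho(\fn_o)\le\dim s(\fn_o)^2V.\]
This proves \eqref{top} at $o$, and by equivariance at every point.
\end{proof}

\begin{proposition}\label{blocks}
Every $S$-module is a direct sum $V=V'\oplus V''$, where $V'$ has only regular composition factors and $V''$ has only degenerate ones. We have $(V')^\circ=0$ and $\lambda_{V''}=0$.
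\end{proposition}

\begin{proof}
Let $V''$ be the largest submodule with only degenerate composition factors. Then $(V/V'')^\circ=0$ by Lemma \ref{parity}(2), so $V/V''$ has only regular factors by Proposition \ref{action}. The same argument for $V^*$ gives a submodule $V'\subset V$ with only regular factors such that $V/V'$ has only degenerate ones. By the Jordan--H\"older theorem, $V=V'\oplus V''$.

The equality $(V')^\circ=0$ follows from \eqref{reg} by induction on the length. A degenerate simple module $W$ has $W^\circ\ne0$ by Proposition \ref{action}. So $\lambda_{V''}=0$ by Lemmas \ref{parity}(3) and \ref{liouville}.
\end{proof}

\subsection{Proof of the classification}

\begin{proposition}\label{onefactor}
Let $S_1$ be admissible, let $S'$ be a compact connected complex manifold, and let $F:S_1\times S'\to M=\IG(k,V)$ be holomorphic. Suppose that there is a holomorphic bundle map $\sigma:F^*T(M)\to\mathrm{pr}_1^*T(S_1)$ such that $\sigma\circ dF$ is the identity on $\mathrm{pr}_1^*T(S_1)$. Then there is an orthogonal decomposition $V=V_1\oplus V''$ with
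\[F(x_1,x')=F_1(x_1)\oplus F''(x_1,x'),\]
where $F_1:S_1\to\IG(k_1,V_1)$ is a standard embedding and $F''$ is a holomorphic map to $\IG(k-k_1,V'')$.
\end{proposition}

\begin{proof}
Write $S_1=H/Q$. Pulling back vector fields and applying $\sigma$ gives Ding's map
\[\pi:\fg\longrightarrow H^0(S_1\times S',\mathrm{pr}_1^*T(S_1))=\fh.\]
Define $s:\fh\to\fg$ by $\tr(s(A)Z)=(A,\pi Z)$ for all $Z\in\fg$. At each point $x=(x_1,x')$ we have $\pi(\fp_{F(x)})\subset\fq_{x_1}$, and hence
\begin{equation}\label{incl}
s(\fn_{x_1})\subset\fp_{F(x)}^\perp.
\end{equation}
By \eqref{nil}, $V$ is an $S_1$-module.

Fix $x'$ and compute $\lambda_V$ with the flags $F\subset F^\perp$, choosing $g$ in the isometry group of $V$. For $u\in T_{x_1}(S_1)$, the vector field $Z=(\partial_ug)g^{-1}\in\fg$ has value $dF(u)$ at $F(x)$. So $\pi Z$ has value $u$ at $x_1$. Therefore $\lambda_V(\xi,u)=(\xi,\pi Z)$ is the duality pairing between $\fn_{x_1}$ and $T_{x_1}(S_1)$. In particular $\lambda_V\ne0$.

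Let $V=V_1\oplus V''$ be the decomposition of Proposition \ref{blocks}. Then $V_1\ne0$. Since $s(\fh)\subset\fg$, the bilinear form induces a morphism of modules $V_1\to(V'')^*$. These modules have no common composition factor, so $V_1\perp V''$. The representation $\rho$ on $V_1$ given by Proposition \ref{action} preserves the form, because $\rho(\fh)$ lies in the Lie algebra generated by $s(\fh)$.

Finally, \eqref{nil} and \eqref{incl} give $s(\fn_{x_1})^2V\subset F(x)\subset\ker s(\fn_{x_1})$. Put $F_1(x_1)=\ker\rho(\fn_{x_1})\subset V_1$. By \eqref{top},
\[F_1(x_1)\subset F(x)\subset F_1(x_1)\oplus V''.\]
So we can take $F''(x)=F(x)\cap V''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{fh}, $S$ is a product of irreducible rational homogeneous spaces. Composing a splitting with the projections of $T(S)$ gives a map $\sigma_i$ as in Proposition \ref{onefactor} for each factor $S_i$. Apply the proposition to $S_1$. For $i\ge2$, the maps $dF$ and $dF''$ agree on $T(S_i)$. So the restriction of $\sigma_i$ to $(F'')^*T(\IG(k-k_1,V''))$ satisfies the hypothesis for $F''$, and \eqref{form} follows by induction. The converse was proved in Section \ref{converse}.
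\end{proof}

\section{Totally geodesic spinor varieties in orthogonal Grassmannians}

In this section vector spaces are real, and a subscript $\C$ denotes complexification. We omit the subscript in tensor products with complex bundles.

\subsection{K\"ahler reduction}\label{reduction}

Let $\widetilde V=V\oplus\Lambda$ be an orthogonal sum of Euclidean spaces, with $\dim\Lambda=c\ge3$, $\dim V=2k+c$ and $k\ge2$. Put $Y=\IG(k+c,\widetilde V_\C)$ and $M=\IG(k,V_\C)$. On the open set $Y^\circ=\{U\in Y:U\cap\Lambda_\C=0\}$ there is a holomorphic map
\[\Theta:Y^\circ\longrightarrow M,\qquad U\longmapsto F=U\cap V_\C.\]
The space $U/F$ is the graph of an anti-isometry $F^\perp/F\to\Lambda_\C$. Hence $\Theta$ is a principal $SO(\Lambda_\C)$-bundle.

We identify $Y$ with an adjoint orbit of orthogonal complex structures $I$ on $\widetilde V$, where $U$ is the $\sqrt{-1}$-eigenspace of $I$. The moment map of $SO(\Lambda)$ sends $I$ to its diagonal block on $\Lambda$. Its zero set $Y_0=\{I:I\Lambda\subset V\}$ lies in $Y^\circ$. The group $SO(\Lambda)$ acts freely on $Y_0$, and $\Theta$ identifies the quotient with $M$. By K\"ahler reduction \cite[\S3]{HKLR}, the metric on $M$ which makes $Y_0\to M$ a Riemannian submersion is K\"ahler. It is $SO(V)$-invariant and $b_2(M)=1$, so it is the homogeneous K\"ahler--Einstein metric.

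\begin{lemma}\label{descend}
If $\widetilde S$ is a compact connected totally geodesic complex submanifold of $Y$ contained in $Y_0$, then $\Theta$ maps it isomorphically onto a totally geodesic complex submanifold of $M$.
\end{lemma}

\begin{proof}
The tangent spaces of $\widetilde S$ are complex and lie in the kernel of the differential of the moment map. So they are orthogonal to the $SO(\Lambda)$-orbits. Geodesics of $\widetilde S$ are therefore horizontal geodesics of $Y_0$, and they project to geodesics of $M$. Thus $\Theta|_{\widetilde S}$ is a totally geodesic isometric immersion.

Its composition with the Pl\"ucker embedding is, up to scale, a holomorphic isometric immersion of the Hermitian symmetric space $\widetilde S$ into a projective space. By Calabi's rigidity theorem \cite{Ca}, it is congruent to the equivariant embedding defined by the same line bundle. So it is injective.
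\end{proof}

\subsection{Construction of the examples}

Let $R$ be a Euclidean space of dimension $2r\ge6$, and let $R'\subset R$ be a hyperplane. Put $m=2r-1$, let $n\ge4r$, and put $c=n-m$. Let $\delta_1,\dots,\delta_n$ be the standard basis of $\R^n$, and let $\R^n_0=\{x:\sum x_i=0\}$. Our parameters are
\[w_1,\dots,w_n\in R',\qquad\zeta\in\R^n_0\ \text{ with }\ \zeta_1,\dots,\zeta_{n-1}>0.\]
We impose two conditions, which hold for general $w$.
\begin{enumerate}
\item[(G1)] Any $m$ of the $w_i$ are linearly independent.
\item[(G2)] Given four distinct indices and a set $K$ of $m-2$ other indices, the four vectors define four points of the line $\PP(R'/\langle w_l:l\in K\rangle)$. Their cross-ratio is not the same for all $K$.
\end{enumerate}

The form $\sum x_iy_i/\zeta_i$ on $\R^n$ is Lorentzian, the vector $\zeta$ is isotropic, and $\zeta^\perp=\R^n_0$. So
\[N=\R^n_0/\R\zeta\]
is a Euclidean space of dimension $n-2$. This use of one linear relation and one negative weight is borrowed from Blekherman's work on sums of squares \cite{Bl}.

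Let $\Lambda=\{v\in\R^n:\sum v_iw_i=0\}$, a space of dimension $c$. For $a\in R$ put $a_i=\langle a,w_i\rangle$, and define
\[\Phi_a:\Lambda\longrightarrow N,\qquad\Phi_av=\sum_ia_iv_i\delta_i\bmod\zeta.\]
For a nonempty set $K$ of indices, the space $N_K=\{x\in\R^n_0:x_l=0\text{ for }l\in K\}$ embeds in $N$. Suppose that $|K|=m-1$ and that $a_l=0$ exactly for $l\in K$. By (G1) and a dimension count,
\begin{equation}\label{iso}
\Phi_a\text{ maps }\Lambda\text{ isomorphically onto }N_K.
\end{equation}

We can therefore regard $\Lambda$ as a subspace of $\widetilde V=R\otimes N$, in such a way that the contraction of $v$ with $a$ is $\Phi_av$. Let $V=\Lambda^\perp$. Then $\dim V=(2r-1)n-2r-1$ and $k=(r-1)n-1$, as in Theorem \ref{B}.

For $v,v'\in\Lambda$, the contraction of $v\otimes v'$ by the inner product of $N$ is
\begin{equation}\label{L}
L(v,v')=\sum_i\frac{v_iv_i'}{\zeta_i}\,w_i\otimes w_i.
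\end{equation}
This tensor is symmetric, so $\langle(A\otimes1)v,v'\rangle=0$ for every $A\in\mathfrak{so}(R)$.

Let $\Sigma=\IG(r,R_\C)$, with tautological bundle $\cU$. The map $I\mapsto I\otimes1$, or equivalently $U\mapsto U\otimes N$, is a holomorphic totally geodesic embedding of $\Sigma$ in $Y$. We have just seen that its image $\widetilde S$ lies in $Y_0$. By Lemma \ref{descend},
\[S(w,\zeta)=\{(U\otimes N)\cap V_\C:U\in\Sigma\}\subset M\]
is a totally geodesic complex submanifold biholomorphic to $\Sigma$.

\subsection{The normal bundle}

\begin{proposition}\label{simple}
The normal bundle $\cN$ of $S(w,\zeta)$ in $M$ has only scalar endomorphisms.
\end{proposition}

\begin{proof}
We have $T(Y)|_{\widetilde S}=\ext^2(\cU^*\otimes N)$ and $T(\Sigma)=\ext^2\cU^*$. So the normal bundle of $\widetilde S$ in $Y$ is
\[\widetilde\cN=(\ext^2\cU^*\otimes S^2_0N)\oplus(S^2\cU^*\otimes\ext^2N),\]
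where $S^2_0$ denotes traceless symmetric tensors. With $\fk=\ext^2\Lambda_\C$, the principal bundle $\Theta$ gives an exact sequence
\[0\longrightarrow\fk\otimes\cO\longrightarrow\widetilde\cN\longrightarrow\cN\longrightarrow0.\]
Up to constant factors, the two components of the section $v\wedge v'$ at $U\in\Sigma$ are
\begin{equation}\label{comp}
a\wedge b\mapsto\Phi_av\cdot\Phi_bv'-\Phi_bv\cdot\Phi_av',\qquad a^2\mapsto\Phi_av\wedge\Phi_av'\qquad(a,b\in U).
\end{equation}
The map $\Phi_a$ depends only on the linear form which $a$ defines on $R'$, and every such form is defined by an isotropic vector of $R_\C$. So \eqref{iso} is available for isotropic $a$. In particular, the second component of \eqref{comp} is injective on $\fk$.

\textbf{Step 1: every endomorphism of $\cN$ lifts to $\widetilde\cN$.}
It suffices to show that
\[H^1(\widetilde\cN^*)\otimes\fk\longrightarrow H^1(\widetilde\cN^*\otimes\widetilde\cN)\]
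is injective. We have $H^1(S^2\cU)=0$ by Bott's theorem \cite{Bo}, since the weight $(r-1,\dots,2,1,-2)$ is singular for $r\ge3$. Also $H^1(\ext^2\cU)=H^1(\Omega^1_\Sigma)$ is spanned by the K\"ahler class. So we only need cup product with this class,
\[H^0(S^2\cU^*)\longrightarrow H^1(\Omega^1_\Sigma\otimes S^2\cU^*),\]
to be injective. The source is an irreducible module, so it is enough that the map be nonzero. On a line $C\subset\Sigma$ we have $\cU^*|_C=\cO(1)^2\oplus\cO^{r-2}$, so $S^2\cU^*|_C$ has a trivial summand. By global generation, some section over $\Sigma$ has a nonzero component in this summand. Its cup product has nonzero image in $H^1(C,\Omega^1_C)$.

Irreducible homogeneous bundles are stable \cite{Um}. The bundles $\ext^2\cU^*$ and $S^2\cU^*$ have the same slope and different ranks. So the lift is a pair of constant endomorphisms $\varphi_1$ of $S^2_0N_\C$ and $\varphi_2$ of $\ext^2N_\C$. It induces an endomorphism $\psi$ of $\fk$, and by \eqref{comp}
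\begin{equation}\label{intertwine}
\varphi_2\circ\ext^2\Phi_a=\ext^2\Phi_a\circ\psi\qquad\text{for all }a.
\end{equation}

\textbf{Step 2: $\varphi_2$ is scalar.}
By \eqref{iso} and \eqref{intertwine}, $\varphi_2$ preserves the complexification of $\ext^2N_K$ whenever $|K|=m-1$. The space $\ext^2N_{\{i,j\}}$ is spanned by bivectors involving only three of the $\delta_l$. So it is the sum of these spaces over $K\supset\{i,j\}$, and it is preserved too.

Now $N_{\{i,j\}}$ is the kernel of the linear form $\varepsilon_{ij}=x_i/\zeta_i-x_j/\zeta_j$ on $N$. Hence the transpose of $\varphi_2$ preserves $\varepsilon_{ij}\wedge N_\C^*$. Intersecting two such spaces shows that $\varepsilon_{ij}\wedge\varepsilon_{pq}$ is an eigenvector whenever $\{i,j\}\ne\{p,q\}$.

Suppose $p,q,l$ are distinct and $\{i,j\}\not\subset\{p,q,l\}$. Then $\varepsilon_{pq},\varepsilon_{ql},\varepsilon_{lp}$ have sum zero and are pairwise independent modulo $\varepsilon_{ij}$. So the three corresponding eigenvalues agree. It follows that the eigenvalue of $\varepsilon_{ij}\wedge\varepsilon_{pq}$ does not depend on $\{p,q\}$, nor by symmetry on $\{i,j\}$. These bivectors span $\ext^2N^*$, so $\varphi_2$ is scalar.

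After subtracting this scalar we have $\varphi_2=0$, and then $\psi=0$ by \eqref{iso} and \eqref{intertwine}. So $\varphi_1$ kills the first expression in \eqref{comp}. It does so for all $a,b$, because the spaces $\ext^2U$ span $\ext^2R_\C$.

\textbf{Step 3: these expressions span $S_0^2N$.}
Let $\beta$ be a symmetric bilinear form on $N$ such that $\beta(\Phi_av,\Phi_bv')=\beta(\Phi_bv,\Phi_av')$ identically. We must show that $\beta$ is a multiple of the inner product. Pull it back to $\R^n_0$.

Fix distinct indices $i,j,p,q$ and a set $K$ as in (G2). Choose $a$ vanishing exactly on $K\cup\{p\}$ and $b$ vanishing exactly on $K\cup\{i\}$. Choose $v,v'\in\Lambda$ with supports $K\cup\{i,j,p\}$ and $K\cup\{i,p,q\}$, normalized by $v_j=v'_q=1$. Then
\[\Phi_av=a_j(\delta_j-\delta_i),\quad\Phi_bv=b_j(\delta_j-\delta_p),\quad\Phi_av'=a_q(\delta_q-\delta_i),\quad\Phi_bv'=b_q(\delta_q-\delta_p).\]
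Therefore
\[\beta(\delta_j-\delta_i,\delta_q-\delta_p)=\frac{b_ja_q}{a_jb_q}\,\beta(\delta_j-\delta_p,\delta_q-\delta_i).\]
The coefficient is the cross-ratio in (G2). It varies with $K$, so both sides vanish.

Hence $\beta_i=\beta(\delta_i-\delta_j,\delta_i-\delta_p)$, for distinct $i,j,p$, depends only on $i$, and $\beta(x,y)=\sum\beta_ix_iy_i$ on $\R^n_0$. As $\zeta$ is in the kernel of $\beta$, the products $\beta_i\zeta_i$ are all equal. So $\beta$ is a multiple of the inner product, and $\varphi_1=0$.
\end{proof}

\subsection{Congruences and moduli}

For our values of $k$ and $c$, every automorphism of $M$ comes from $O(V_\C)$. We mark the objects attached to a second parameter $(w',\zeta')$ by primes, and regard $L$ in \eqref{L} as an element of $S^2\Lambda^*\otimes S^2R$.

\begin{lemma}\label{congruence}
Let $g:V_\C\to V'_\C$ be an isometry carrying $S(w,\zeta)$ onto $S(w',\zeta')$. Then there are a linear isomorphism $g_\Lambda:\Lambda_\C\to\Lambda'_\C$ and an element $g_R\in SO(R_\C)$ which together carry $L$ to $L'$ and determine $g$.
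\end{lemma}

\begin{proof}
By Section \ref{reduction}, the lift $\widetilde S$ amounts to an anti-isometry from the bundle $F^\perp/F$ on $S(w,\zeta)$ to the trivial bundle with fibre $\Lambda_\C$. Comparing the two lifts through $g$ gives a holomorphic family of isometries $\Lambda_\C\to\Lambda'_\C$. By compactness it is a constant $g_\Lambda$. Then $g\oplus g_\Lambda$ carries $U\otimes N$ to $\gamma(U)\otimes N'$ for an automorphism $\gamma$ of $\Sigma$.

By the Krull--Schmidt theorem, $\gamma^*\cU\cong\cU$. So $\gamma$ comes from some $g_R\in SO(R_\C)$: the group $\Aut(\Sigma)$ has a second component only for $r=4$, and that component exchanges the two spinor bundles of the quadric. Since $\cU$ has only scalar endomorphisms, $g\oplus g_\Lambda=g_R\otimes g_N$ for an isometry $g_N$. Hence $L$ is carried to $L'$. Finally, the vectors $\Phi_av$ span $N$, so $g_\Lambda$ and $g_R$ determine $g_N$, and hence $g$.
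\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We identify each of the Euclidean spaces $V$ with a fixed one, so that all the $S=S(w,\zeta)$ lie in the same $M$.

(1) If $Z$ is a splitting submanifold of $M$ containing $S$, then $\cN\cong N_{S|Z}\oplus N_{Z|M}|_S$. By Proposition \ref{simple}, $Z=S$ or $Z=M$.

(2) By (G1), $v_1,\dots,v_c$ are coordinates on $\Lambda$. Put $\zeta_1=\dots=\zeta_c=t$, and keep $\zeta_{c+1},\dots,\zeta_{n-1}$ fixed. Then $tL$ extends analytically to $t=0$, with value
\[L_0=\sum_{i\le c}v_i^2\otimes w_i^2.\]
Suppose that $(D,A)\in\mathfrak{gl}(\Lambda_\C)\times\mathfrak{so}(R_\C)$ annihilates $L_0$. The coefficients of $v_iv_j$ show that $D$ is diagonal. The coefficients of $v_i^2$ then show that $Aw_i\in\C w_i$. Since $A$ is skew and $w_i$ is real, $Aw_i=0$. As $c\ge m$, the map $A$ kills a hyperplane, so $A=0$ and $D=0$.

By semicontinuity, $L$ has finite stabilizer in $GL(\Lambda_\C)\times SO(R_\C)$ for general $(w,\zeta)$. By Lemma \ref{congruence}, the stabilizer of $S$ is then finite.

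(3) Let $\Delta(w,\zeta)\in\PP(S^{2c}R)$ be the class of the polynomial $a\mapsto\det\langle L,a^2\rangle$, where $\langle L,a^2\rangle$ is viewed as a quadratic form on $\Lambda$. By Lemma \ref{congruence}, the values of $\Delta$ for congruent submanifolds lie in one $SO(R_\C)$-orbit.

For $L_0$ the polynomial is $\prod_{i\le c}\langle a,w_i\rangle^2$, whose class depends on $c(m-1)$ parameters. So the rational map $\Delta$ has rank at least $c(m-1)$ at a general point. Choose a semialgebraic set of parameters of this dimension on which $\Delta$ is injective and (1), (2) hold.

The real points of an $SO(R_\C)$-orbit form a set of dimension at most $r(2r-1)$. Choosing semialgebraically one parameter for each orbit that is met, we obtain a family of pairwise non-congruent submanifolds of dimension at least
\[c(m-1)-r(2r-1)=(2r-2)(n-2r+1)-r(2r-1).\qedhere\]
\end{proof}

\appendix
\section{Root system checking}

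We use Bourbaki's numbering and coordinates.

\subsection{The condition \eqref{beta}}\label{roots}

Suppose that a positive root $\beta$ satisfies \eqref{beta}. Then the support of $\beta$ is not invariant under $-w_0$. So $\fh$ is of type $A$, of type $D_l$ with $l\ge5$ odd, or of type $E_6$. In particular it is simply laced.

If $\nu=\theta$, then $\langle\nu,\beta^\vee\rangle\ge2$ forces $\beta=\theta$, contradicting $\beta(E)=0$. Otherwise $\nu=2\theta-\alpha$, and there are two possibilities.

\emph{Type $D_l$.} Here $\nu=2\epsilon_1+\epsilon_2+\epsilon_3$. The positive roots with non-invariant support are $\epsilon_i\pm\epsilon_l$, so $\beta=\epsilon_1\pm\epsilon_l$. Its support omits only $\alpha_{l-1}$ or only $\alpha_l$.

\emph{Type $E_6$.} Here $\nu=\varpi_4$, so $\alpha_4$ has coefficient at least $2$ in $\beta$. The support is then not of type $A$, so it contains $\alpha_2,\dots,\alpha_5$. Not being invariant, it omits only $\alpha_1$ or only $\alpha_6$.

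In both cases $\beta(E)=0$ says that the omitted root is the only marked one. This gives $d=1$, a contradiction.

\subsection{Modules with three levels}\label{levels}

The irreducible module with highest weight $\varpi$ has $1+\varpi(E+E')$ levels. Since $d\ge2$, we have $\varpi(E+E')\ge2$ for every nonzero dominant $\varpi$. So only fundamental weights can give three levels.

\emph{Type $A_{N-1}$.} The number $\varpi_j(E+E')$ is the sum of $\min(j,N-j,a,N-a)$ over the marked nodes $a$. It equals $2$ exactly when there are two marked nodes and either $j\in\{1,N-1\}$ or the nodes are $1$ and $N-1$.

\emph{Types $B_l$, $C_l$, $D_l$.} Write $E=(a_1,\dots,a_l)$. Admissibility gives $a_1+a_2\ge2$. For $\varpi=\epsilon_1+\dots+\epsilon_j$ the number is $2(a_1+\dots+a_j)$. It equals $2$ exactly when $j=1$ and $E=(1,\dots,1,0,\dots,0)$.

For a spin weight the number is $a_1+\dots+a_{l-1}+\eta a_l$, where $\eta=1$ in type $B$, $\eta=\pm1$ in type $D$ with $l$ even, and $\eta=0$ in type $D$ with $l$ odd. It equals $2$ only if $E=(1,1,0,\dots,0)$, or if the type is $D_4$ and $E=\frac12(3,1,1,\pm1)$. By triality, the latter is the case of $\IG(3,\C^8)$ with its vector representation.

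\emph{Exceptional types.} From the inverse Cartan matrices, the non-symmetric solutions of $\varpi(E+E')=2$ are
\[(G_2,\alpha_2;\varpi_1),\qquad(F_4,\alpha_1;\varpi_4),\qquad(E_6,\alpha_2;\varpi_1\text{ or }\varpi_6),\qquad(E_7,\alpha_1;\varpi_7).\]
This gives Table 1.

\end{document}
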